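\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\GR}{\mathrm{GR}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Quasi-cyclic perfect codes of all admissible orders in large Doob graphs and invariant partitions of Galois rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every $\Delta\ge2$, we partition $\GR(4^\Delta)\setminus\{0\}$ into sets $\{\pm a,\pm b,\pm(a+b)\}$ and $\{c,2c,-c\}$ so that both the Teichm\"uller group and all ring automorphisms preserve the partition. Shi, Li, Krotov, and \"Ozbudak obtained this for $\Delta$ coprime to $6$.

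We then determine the orders of quasi-cyclic $1$-perfect codes in all but finitely many Doob graphs. If $D(m,n)$ is large and has a $1$-perfect code, then it has one invariant under a coordinate permutation with all cycles of length $\ell$ if and only if $\ell$ divides $m$ and $n$. The corresponding criterion holds for additive codes.

Finally, $D((2^\Delta-1)(2^\Delta-2)/6,\,2^\Delta-1)$ has a cyclic $1$-perfect code only for $\Delta=3$, which solves a problem of the same authors, while $D(n,n)$ has one whenever $9n+1$ is a power of $4$.
\end{abstract}

\section{Introduction}

\IEEEPARstart{D}{oob} graphs are distance-regular graphs with the intersection arrays of the quaternary Hamming graphs, so it is natural to ask which properties of quaternary codes survive in them. The property considered here is the existence of perfect codes with a shift symmetry.

Let $\Sh$ be the Shrikhande graph, in which two elements of $\ZZ_4^2$ are adjacent if they differ by $\pm(1,0)$, $\pm(0,1)$, or $\pm(1,1)$. For $m\ge1$, the Cartesian product $\Sh^m\times K_4^n$ is the \emph{Doob graph} $D(m,n)$; its diameter is $2m+n$. We call its $m+n$ factors \emph{coordinates}. A set of vertices is a \emph{$1$-perfect code} if it meets each ball of radius $1$ exactly once. We write $D(m,n'+n'')$ when the vertex set is regarded as the group $(\ZZ_4^2)^m\times(\ZZ_2^2)^{n'}\times\ZZ_4^{n''}$, where $n'+n''=n$. The subgroups are the \emph{additive} codes.

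A \emph{coordinate permutation} maps each coordinate to one of the same type; there are two types in $D(m,n)$ and three in $D(m,n'+n'')$. A code is \emph{quasi-cyclic of order $\ell$} if it is preserved by a coordinate permutation all of whose cycles have length $\ell$. It is \emph{cyclic} if it is preserved by the simultaneous cyclic shift of the $m$ Shrikhande coordinates and of the $n$ other coordinates.

The first $1$-perfect codes in Doob graphs are due to Koolen and Munemasa \cite{KM}. Krotov \cite{K20} proved that $D(m,n)$ has a $1$-perfect code if and only if $6m+3n+1$ is a power of $4$. By \cite{K16} and \cite{SHK}, $D(m,n'+n'')$ has an additive $1$-perfect code if and only if
\begin{equation}\label{eq:add}
6m+3n'+3n''=2^{\Gamma+2\Delta}-1,\qquad 3n'+n''=2^{\Gamma+\Delta}-1,\qquad 1\ne n''\le 2^\Delta-1
\end{equation}
for some even $\Gamma\ge0$ and some $\Delta\ge2$. The quotient by such a code is isomorphic to $\ZZ_4^\Delta\times\ZZ_2^\Gamma$.

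Quasi-cyclic codes have been studied in the case $\Gamma=n'=0$, that is, in the graphs
\begin{equation}\label{eq:fam}
D\Big(\frac{(2^\Delta-1)(2^\Delta-2)}6,\ 2^\Delta-1\Big).
\end{equation}
Extending three examples from \cite{K16,SHK}, Shi, Li, Krotov, and \"Ozbudak \cite{SLKO} constructed additive quasi-cyclic $1$-perfect codes of order $2^\Delta-1$ in \eqref{eq:fam} for all odd $\Delta$. Their codes come from a partition of $\GR(4^\Delta)\setminus\{0\}$ that is invariant under the Teichm\"uller group and, provided that $3\nmid\Delta$, under the ring automorphisms. They asked whether \eqref{eq:fam} has cyclic $1$-perfect codes for $\Delta\ge7$, and they conjectured informally that such codes ``hardly exist'' in Doob graphs. For cyclic additive perfect codes in Hamming graphs, see \cite{LY}.

We first remove both restrictions on $\Delta$ from their partition theorem (Theorem~\ref{th:part}). Our main goal is to pass from the family \eqref{eq:fam} to arbitrary parameters and arbitrary orders. The order of a quasi-cyclic code must divide the number of coordinates of each type. We prove that, apart from finitely many possible exceptions, this is the only obstruction, both for additive codes (Theorem~\ref{th:add}) and for unrestricted codes (Theorem~\ref{th:gen}). For the graphs \eqref{eq:fam}, and for a wider explicit class of parameters, there are no exceptions. Lastly, Theorem~\ref{th:cyc} answers the question about cyclic codes in the negative. It also shows that the conjecture holds for additive codes, which can be cyclic in only two Doob graphs, whereas unrestricted cyclic $1$-perfect codes exist in infinitely many.

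The general constructions amount to finding a perfect matching in a hypergraph whose vertices are the orbits of a multiplier. If there are few orbits, we use character sums, as is customary for difference families \cite{Wilson}. If there are many, we use the absorbing method \cite{RRS} in the form developed in \cite{Mont,NP}. Absorption was applied to zero-sum partitions of groups, without multipliers, in \cite{MP}. In our setting the multiplier is a help: it allows any orbit to be exchanged for any other (Lemma~\ref{l:hex}).

Section~\ref{s:back} collects the tools. Section~\ref{s:GR} treats Galois rings, and Section~\ref{s:mult} treats partitions with a prescribed multiplier. Quasi-cyclic and cyclic codes are the subjects of Sections~\ref{s:qc} and~\ref{s:cyc}. Section~\ref{s:end} describes what remains open.

\section{Background material}\label{s:back}

\subsection{Galois rings}
We refer to \cite[Ch.~6]{Wan} for the following facts. Let $\RR=\GR(4^\Delta)$, and let $\TT^*=\langle\xi\rangle$ be its Teichm\"uller group, of order $2^\Delta-1$. Each $x\in\FF_{2^\Delta}=\RR/2\RR$ has a unique lift $\hat x\in\TT^*\cup\{0\}$. Each unit has a unique expression
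\[
[x,\alpha]=\hat x(1+2\hat\alpha),\qquad x,\alpha\in\FF_{2^\Delta},\ x\ne0,
\]
and $-[x,\alpha]=[x,\alpha+1]$. The automorphism group of $\RR$ is generated by the Frobenius map $f$, and $f[x,\alpha]=[x^2,\alpha^2]$. For $s\mid\Delta$, the subring $\RR_s$ fixed by $f^s$ is isomorphic to $\GR(4^s)$. Yamada's formula $\hat x+\hat y=\widehat{x+y}+2\widehat{\sqrt{xy}}$ gives, for $u\ne0,1$,
\begin{equation}\label{eq:quad}
[1,\alpha]+[u^2,\beta]=[1+u^2,\gamma]\iff(\beta+\gamma)u^2+u+\alpha+\gamma=0 .
\end{equation}
Recall that $au^2+u+c$, where $a,c\in\FF_{2^s}$ and $a\ne0$, has a root in $\FF_{2^s}$ if and only if the absolute trace $\Tr(ac)$ is zero.

\subsection{Cyclotomic classes}
Let $q$ be a power of $2$, let $\theta$ generate $\FF_q^*$, and let $t\mid q-1$. The \emph{classes of order $t$} are the cosets $C_i=\theta^i\langle\theta^t\rangle$, $i\in\ZZ_t$.

\begin{lemma}\label{l:cyc}
Let $d\le4$, and assign a class of order $t$ to each nonzero vector of $\FF_2^d$. There is an injective $\FF_2$-linear map $\FF_2^d\to\FF_q$ sending each nonzero vector into its class, provided that
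\begin{itemize}
\item[\rm(i)] $q$ is sufficiently large in terms of $t$; or
\item[\rm(ii)] $d=2$ and $q-3t+1>(t-1)(t-2)\sqrt q$. In particular, this holds for $t=3$, $q\ge64$ and for $t=9$, $q\ge4096$.
\end{itemize}
\end{lemma}
\begin{proof}
(i) Let $c_1,\dots,c_s\in\FF_q$ be distinct. Expand the indicators of the classes in multiplicative characters. By Weil's bound \cite[Th.~5.41]{LN}, there are $q/t^s+O_s(\sqrt q)$ elements $y$ with each $y+c_i$ in a prescribed class. Now choose the images of the basis vectors one at a time, with the $c_i$ running over the span of the earlier images.

(ii) After scaling, we need $y$ with $y$ and $1+y$ in prescribed classes. The number of such $y$, multiplied by $t^2$, is a combination of $t^2$ Jacobi sums, taken over $y\ne0,1$, with coefficients of modulus $1$. One sum equals $q-2$, another $3(t-1)$ have modulus $1$, and the remaining $(t-1)(t-2)$ have modulus $\sqrt q$.
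\end{proof}

\subsection{From partitions to 1-perfect codes}
Let $Q$ be a finite abelian group and let $B\subseteq Q\setminus\{0\}$. A \emph{$B$-labelling} of a graph $Y$ is a map $\varphi$ from its vertices to $Q$ such that, for each vertex $y$, the map $y'\mapsto\varphi(y')-\varphi(y)$ is a bijection from the neighbours of $y$ onto $B$.

\begin{lemma}\label{l:code}
Let $h$ be an automorphism of $Q$ of order $\ell$. Suppose that the sets $h^iB_j$, $i\in\ZZ_\ell$, $1\le j\le k$, partition $Q\setminus\{0\}$, and that $Y_j$ has a $B_j$-labelling $\varphi_j$. Then
\[
\Big\{(y_{ij}):\ \sum_{i,j}h^i\varphi_j(y_{ij})=0\Big\}
\]
is a $1$-perfect code in $(Y_1\times\dots\times Y_k)^\ell$ that is invariant under the shift $i\mapsto i+1$.
\end{lemma}
\begin{proof}
The sum takes each value in $Q$ exactly once on every ball of radius $1$. The shift multiplies the sum by $h$.
\end{proof}

We use five kinds of sets $B$. A \emph{sixtuple} is a $6$-set $\{\pm a,\pm b,\pm(a+b)\}$ with $4a=4b=0$. A \emph{triple} is a set $\{c,2c,-c\}$ with $c$ of order $4$. A \emph{line} is a $3$-set $\{a,b,a+b\}$ of elements of order $2$. These sets give labellings of $\Sh$, of $K_4$ on $\ZZ_4$, and of $K_4$ on $\ZZ_2^2$, respectively, by group homomorphisms. If only these are used, the code in Lemma~\ref{l:code} is additive.

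Next, let $U=L\oplus L'$ be a subgroup of $Q$ with $L\cong L'\cong\ZZ_2^2$. We call $U\setminus L$ a \emph{$12$-block} and $U\setminus(L\cup L')$ a \emph{$9$-block}. Identifying $U$ with $\FF_4^2$, we see that these are unions of four and of three of the five punctured one-dimensional $\FF_4$-subspaces. Thus a $12$-block splits into a $9$-block and a line, and a $9$-block splits into three lines. The first half of the next lemma is essentially the substitution used in \cite{K20}.

\begin{lemma}\label{l:blocks}
If $B$ is a $12$-block, then $D(2,0)$ has a $B$-labelling. If $B$ is a $9$-block, then $D(1,1)$ has a $B$-labelling.
\end{lemma}
\begin{proof}
Let $\omega$ generate the Teichm\"uller group of $E=\GR(4^2)$, so that $1+\omega+\omega^2=0$. Then $\Sh$ is the Cayley graph of $E$ with connecting set $\Omega=\{\pm1,\pm\omega,\pm\omega^2\}$. The sets $\Omega$ and $(1+2\omega)\Omega$ partition $E\setminus2E$.

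Hence $(x,y)\mapsto x+(1+2\omega)y$ is an $(E\setminus2E)$-labelling of $D(2,0)$. The Cayley graphs of $(E,E\setminus2E)$ and $(U,U\setminus L)$ are both $K_{4,4,4,4}$. Composing with an isomorphism between them gives the first claim.

Similarly, $(x,z)\mapsto(1+2\omega)x+z$, where $z\in\ZZ_4$, is a labelling of $D(1,1)$ for the set
\[
(1+2\omega)\Omega\cup\{1,2,3\}=E\setminus(\omega\ZZ_4\cup\omega^2\ZZ_4).
\]
Since $E=\omega\ZZ_4\oplus\omega^2\ZZ_4$, its Cayley graph is the complement of the Cartesian square of $K_4$. So is the Cayley graph of $(U,U\setminus(L\cup L'))$.
\end{proof}

\subsection{Matchings}
We need two results on matchings.

\begin{lemma}[Kahn {\cite[Th.~1.2]{Kahn}}]\label{l:Kahn}
For every $k$ and $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose that the edges of a $k$-uniform hypergraph have nonnegative weights $w(e)$, with total weight at most $1$ through each vertex and less than $\delta$ through each pair of distinct vertices. Then there is a matching of size at least $(1-\varepsilon)\sum_e w(e)$.
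\end{lemma}

\begin{lemma}[Montgomery \cite{Mont}; see {\cite[Lemma~2.3]{NP}}]\label{l:Mont}
For all sufficiently large $a$ and all $0\le a'\le a$, there is a bipartite graph of maximum degree at most $40$, with parts $V\sqcup V'$ and $Z$, where $|V|=a+a'$, $|V'|=2a$, $|Z|=3a$, such that $V_0\cup V'$ can be perfectly matched to $Z$ for every $a$-subset $V_0$ of $V$.
\end{lemma}

The case $a'<a$ follows from the case $a'=a$ by deleting vertices of $V$.

\section{Partitions of $\GR(4^\Delta)$}\label{s:GR}

Call a family of subsets of $\RR$ \emph{invariant} if it is preserved by $f$ and by multiplication by $\xi$. Put
\[
U_\alpha=\pm\TT^*[1,\alpha]=\{[x,\alpha],[x,\alpha+1]:x\ne0\}.
\]
Then $f(U_\alpha)=U_{\alpha^2}$.

In the next two lemmas $\Delta$ is odd. So $\Tr(1)=1$, and $\Tr$ restricts to the absolute trace of each subfield. The sets $U_\alpha$ with $\alpha$ in $\Theta=\{\alpha\ne0:\Tr(\alpha)=0\}$ partition the units outside $U_0$. If a sixtuple meets $U_\alpha$, $U_\beta$, and $U_\gamma$ for distinct $\alpha,\beta,\gamma\in\Theta$, then its $2^\Delta-1$ multiples by elements of $\TT^*$ partition $U_\alpha\cup U_\beta\cup U_\gamma$.

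A \emph{cycle} is an orbit of squaring on $\Theta$. A cycle of length $s$ lies in $\FF_{2^s}$. We say that a union of cycles is \emph{covered} if the union of the corresponding sets $U_\alpha$ has an invariant partition into sixtuples of the kind just described. The following lemma is contained in the proof of \cite[Th.~1]{SLKO}.

\begin{lemma}\label{l:three}
The union of any three distinct cycles of the same length $s$ is covered.
\end{lemma}
\begin{proof}
Take representatives $\alpha,\beta,\gamma_0$. Replacing $\gamma=\gamma_0$ by $\gamma=\gamma_0+1$ changes $\Tr((\alpha+\gamma)(\beta+\gamma))$ by $\Tr(\alpha+\beta+1)=1$. So, for one of these two values of $\gamma$, the equation in \eqref{eq:quad} has a root $u\in\FF_{2^s}$. Here $u\ne0$ because $\alpha\ne\gamma$, and $u\ne1$ because $\alpha+\beta\ne1$. We obtain a sixtuple $\Sigma\subset\RR_s$ meeting $U_\alpha$, $U_\beta$, and $U_{\gamma_0}$. The $\TT^*$-multiples of $f^i\Sigma$, $0\le i<s$, form the required partition.
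\end{proof}

When $3\mid s$, the construction of \cite{SLKO} treats every cycle separately. We do this only for specially chosen cycles, and two of each length are enough.

\begin{lemma}\label{l:one}
Let $s=3\delta$ divide $\Delta$. If $s=3$, then the unique cycle of length $s$ is covered. If $s\ge9$, then there are at least two cycles of length $s$ each of which is covered.
\end{lemma}
\begin{proof}
Put $g=f^\delta$. Call $\alpha\in\FF_{2^s}$ \emph{good} if $\Tr(\alpha)=0$ and some $A\in U_\alpha\cap\RR_s$ satisfies $A+gA+g^2A=0$. Suppose that a cycle of length $s$ has a good element. Then $\Sigma=\{\pm A,\pm gA,\pm g^2A\}$ is a sixtuple with $g\Sigma=\Sigma$, and the $\TT^*$-multiples of $f^i\Sigma$, $0\le i<\delta$, cover the cycle.

We count the good elements. Since $3$ is invertible in $\ZZ_4$, the kernel of $1+g+g^2$ on $\RR_s$ is a direct complement of $\RR_\delta$. It is therefore isomorphic to $\ZZ_4^{2\delta}$ and contains $4^{2\delta}-2^{2\delta}$ units. If $[x,\alpha]$ is one of them, then \eqref{eq:quad} holds with
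\[
u^2=x^{2^\delta-1},\qquad\beta=\alpha^{2^\delta},\qquad\gamma=\alpha^{2^{2\delta}}+1 .
\]
A given $\alpha$ allows at most two values of $u$, and hence at most $2(2^\delta-1)$ values of $x$. So at least $2^{2\delta-1}(2^\delta+1)>2^{s-1}$ values of $\alpha$ occur. As $U_\alpha=U_{\alpha+1}$, there are more than $2^{s-2}$ good elements.

For $s=3$, one of them is nonzero and lies in the unique cycle of length $3$. For $s\ge9$, fewer than $2^{\delta+1}$ elements of $\FF_{2^s}$ lie in proper subfields. Since $2^{s-2}-2^{\delta+1}>s$, at least two cycles of length $s$ have good elements.
\end{proof}

\begin{theorem}\label{th:part}
For every $\Delta\ge2$, the set $\GR(4^\Delta)\setminus\{0\}$ has a partition into $2^\Delta-1$ triples and $(2^\Delta-1)(2^\Delta-2)/6$ sixtuples that is preserved by multiplication by $\xi$ and by all ring automorphisms. For odd $\Delta$, the group $\TT^*$ acts freely on the parts.
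\end{theorem}
\begin{proof}
The triples $\{x,2x,-x\}$, $x\in\TT^*$, form an invariant partition of $U_0\cup2\TT^*$. It remains to partition the units outside $U_0$.

If $\Delta$ is even, then $\TT^*$ has an element $\omega$ of order $3$, and $1+\omega+\omega^2=0$. The multiplicative group $\{\pm1,\pm\omega,\pm\omega^2\}$ is preserved by $f$. Its cosets outside $U_0$ are the required sixtuples.

Let $\Delta$ be odd. For every $d\mid\Delta$, the number $|\Theta\cap\FF_{2^d}|=2^{d-1}-1$ is divisible by $3$. By M\"obius inversion, so is the number of elements in cycles of any given length $s$. If $3\nmid s$, we can therefore group these cycles in threes and apply Lemma~\ref{l:three}. If $3\mid s$, we first cover zero, one, or two cycles by Lemma~\ref{l:one}, and then group the others in threes.
\end{proof}

\section{Partitions with a prescribed multiplier}\label{s:mult}

\subsection{A criterion for perfect matchings}
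A set of vertices of a hypergraph is \emph{tiled} if it is a disjoint union of edges. Steps 2 and 3 of the following proof adapt the proof of \cite[Lemma~2.2]{NP}.

\begin{proposition}\label{p:match}
For all $k\ge3$, $b\ge1$, and $0<\gamma<1$, there are $\varepsilon>0$ and $t_0$ with the following property. Suppose that a $k$-uniform hypergraph on a set $X$ of size $t\ge t_0$ satisfies two conditions.
\begin{itemize}
\item[\rm(S)] For all distinct $u,v\in X$ and all $F\subset X$ with $|F|\le\gamma t$, there is $S\subseteq X\setminus(F\cup\{u,v\})$ with $|S|\le b$ such that $S\cup\{u\}$ and $S\cup\{v\}$ are tiled.
\item[\rm(R)] There is a random tuple $(x_1,\dots,x_k)$, with each $x_i$ uniform on $X$, such that for all $i\ne j$ and all $u\in X$,
\begin{gather*}
\max_v\Pr(x_j=v\mid x_i=u)\le\frac2t,\qquad
\sum_v\Big|\Pr(x_j=v\mid x_i=u)-\frac1t\Big|\le\frac4{7(k-1)},\\
\Pr(\{x_1,\dots,x_k\}\text{ is not an edge}\mid x_i=u)\le\frac bt .
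\end{gather*}
\end{itemize}
Then $X\setminus X_0$ is tiled for every $X_0\subset X$ with $|X_0|\le\varepsilon t$ and $k\mid t-|X_0|$.
\end{proposition}
\begin{proof}
Put $\rho=1/(50k^2)$. Throughout, $t$ is large.

\emph{Step 1. Every $B\subseteq X$ with $|X\setminus B|\le\rho t$ has a tiled subset of size $|B|-o(t)$.}

Let $\mathcal E_i$ be the event that $\{x_1,\dots,x_k\}$ is an edge and $x_j\in B$ for all $j\ne i$. Define an operator on real functions on $X$ by
\[
(M\lambda)(u)=\frac1k\sum_{i=1}^k\mathbb E\Big[\one_{\mathcal E_i}\sum_{j=1}^k\lambda(x_j)\ \Big|\ x_i=u\Big],
\]
and define $M_0$ in the same way without the indicators. We use the maximum norm and its operator norm. By (R),
\[
\|M-M_0\|\le k(b/t+2k\rho)\le1/10 .
\]
We have $M_0=I+(k-1)P$, where $P$ is the average over $i\ne j$ of the doubly stochastic matrices $\Pr(x_j=v\mid x_i=u)$. Let $J$ have all entries $1/t$, and put $E=(k-1)(P-J)$. Then $\|E\|\le4/7$ and $JE=0$, so
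\[
M_0=(I+(k-1)J)(I+E).
\]
The first factor has inverse $I-\frac{k-1}kJ$. Thus $\|M_0^{-1}\|\le2\cdot\frac73<5$, and consequently $M$ is invertible with $\|M^{-1}\|\le10$.

Put $\lambda=M^{-1}\one$. Since $M_0\one=k\one$, we have $\lambda-\one/k=M^{-1}(M_0-M)\one/k$. Hence $0\le\lambda\le2/k$. Give each edge $e\subseteq B$ the weight
\[
w(e)=\frac tk\,\Pr(\{x_1,\dots,x_k\}=e)\sum_{v\in e}\lambda(v).
\]
The total weight through $u\in B$ is $(M\lambda)(u)=1$. The total weight through a pair is at most $(t/k)\cdot(2k^2/t^2)\cdot2=4k/t$. The claim follows from Lemma~\ref{l:Kahn}, uniformly in $B$ and in the hypergraph.

\emph{Step 2. Construction of an absorbing set.}

Let $\varepsilon$ be sufficiently small in terms of $k,b,\gamma$. By (S), each vertex lies in an edge whose other vertices avoid any given set of size at most $\gamma t$. So each vertex $v$ lies in at least $\gamma t/(2k)$ edges which, apart from $v$, are pairwise disjoint and avoid $X_0$. Select each vertex of $X\setminus X_0$ independently with probability $\varepsilon$, and put $\eta=\varepsilon^{k-1}\gamma/(4k)$. By Chernoff's bound, there is an outcome $V$ with $|V|\le2\varepsilon t$ such that
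\begin{itemize}
\item[(*)] every vertex $v$ lies in at least $\eta t$ edges which, apart from $v$, are pairwise disjoint and contained in $V$.
\end{itemize}
Put $a'=\lfloor\eta t/2\rfloor$ and $a=|V|-a'\ge a'$. Take the graph of Lemma~\ref{l:Mont} with this set $V$ and with $V'\subset X\setminus(X_0\cup V)$. Choose disjoint $(k-1)$-sets $T_z$, $z\in Z$, outside $X_0\cup V\cup V'$.

An \emph{absorber} for a $k$-set $T=\{u_1,\dots,u_k\}$ is a tiled set, disjoint from $T$, whose union with $T$ is also tiled. To construct one, take an edge $\{v_1,\dots,v_k\}$ outside $T$. Add to it disjoint sets $S_1,\dots,S_k$ of new vertices, given by (S) for the pairs $u_i,v_i$. The result has at most $k(b+1)$ vertices.

For each of the at most $120a$ edges $yz$ of the bipartite graph, choose an absorber for $\{y\}\cup T_z$ that avoids $X_0$ and everything chosen earlier. This is possible because all the sets involved, including $X_0$, have total size $O_{k,b}(\varepsilon t)$, which is less than $\min(\gamma,\rho)t$. Let $A$ be the union of $V$, $V'$, the sets $T_z$, and the absorbers. Then
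\[
|A|\equiv(a+a')+2a+3a(k-1)\equiv a'\pmod k .
\]

\emph{Step 3. Completion.}

By Step 1, we can tile $X\setminus(A\cup X_0)$ except for a set $L$ of size $o(t)$. Necessarily $k\mid|A|+|L|$, so $a'-(k-1)|L|$ is a nonnegative multiple of $k$. Cover the vertices of $L$ by disjoint edges whose other vertices lie in $V$. Then take further disjoint edges inside $V$ until exactly $a'$ vertices of $V$ have been used. Both choices can be made greedily by (*), since $a'<\eta t$.

Match the remaining $a$ vertices of $V$, together with $V'$, to $Z$. For each edge $yz$ of this matching, tile $\{y\}\cup T_z$ together with its absorber. Tile the other absorbers on their own.
\end{proof}

\subsection{Zero-sum triples of orbits}
In this subsection, $G$ is a finite abelian group and $H=\langle h\rangle$ is a group of automorphisms of odd order $\ell>1$, with $1-g$ invertible for all $g\in H\setminus\{1\}$. Further, $N\ne G$ is an $H$-invariant subgroup, and
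\[
\text{either}\quad 2G=0,\qquad\text{or}\quad 4G=0\ \text{ and }\ N=\{x:2x=0\}.
\]
In both cases $2G\subseteq N$. For $g\in H\setminus\{1\}$, the map $1+g$ is invertible because $1-g^2$ is. So the group of automorphisms $K=\pm H$ acts freely on $G\setminus N$. Let $X(G,N)$ be the set of its orbits there, and let $t=|G\setminus N|/|K|$ be their number. Three distinct orbits form an \emph{edge} if they have representatives with sum zero.

Put $e=|G:N|$. The maps $1-g$ remain invertible on $G/N$, so $\ell\mid e-1$. Hence either $e\ge8$, or $e=4$ and $\ell=3$. In the latter case $h$ cyclically permutes the three nontrivial cosets of $N$.

\begin{lemma}\label{l:hex}
Suppose that $t$ exceeds a suitable absolute constant, and let $F\subset X(G,N)$ satisfy $|F|\le t/200$. Any two distinct orbits have representatives $u,v$ for which there are $w_1,w_2,s_1,\dots,s_6\in G\setminus N$ with
\begin{equation}\label{eq:hex}
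\begin{aligned}
u+s_1+s_2&=0,&\quad w_1+s_3+s_4&=0,&\quad w_2+s_5+s_6&=0,\\
hw_1+s_4+s_5&=0,& hw_2+s_6+s_1&=0,& v+s_2+s_3&=0.
\end{aligned}
\end{equation}
Moreover, the orbits of these eight elements are distinct, lie outside $F$, and differ from the orbits of $u$ and $v$.
\end{lemma}
\begin{proof}
Choose the representatives so that $v\not\equiv u\pmod N$, and so that $v\equiv hu\pmod N$ if $e=4$. Put $c=(1-h)^{-1}(v-u)$; then $c\notin N$. For independent uniformly random $s,w\in G$, set
\begin{gather*}
w_1=w,\qquad w_2=c-w,\qquad s_1=s,\qquad s_2=-s-u,\qquad s_3=s+u-v,\\
s_4=-s-w-u+v,\qquad s_5=s+(1-h)w+u-v,\qquad s_6=-s+hw-hc .
\end{gather*}
The equations \eqref{eq:hex} hold identically.

All eight elements lie outside $N$ with probability at least $1/16$. Indeed, for $e\ge8$ we choose $w$ first and then $s$, which gives probability at least $(1-2/e)(1-6/e)\ge3/16$. For $e=4$, identify $G/N$ with $\FF_4$ so that $h=\omega$, $u=1$, $v=\omega$, and hence $c=1$. If $s=\omega$ and $w=\omega^2$ modulo $N$, then the eight residues are $\omega^2,\omega,\omega,\omega^2,1,\omega,\omega^2,1$.

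Now let $z,z'$ be two of the eight expressions, and let $\kappa\in K$. We claim that $\Pr(z=\kappa z')\le1/|G|$. This holds whenever $s$ or $w$ has an invertible coefficient in $z-\kappa z'$. There are four cases.
\begin{itemize}
\item If exactly one of $z,z'$ involves $s$, then the coefficient of $s$ is invertible.
\item If both or neither involve $s$, and $\kappa\ne\pm1$, then the coefficient of $s$ or of $w$, respectively, is $\pm1\pm\kappa$, which is invertible.
\item Suppose that $\kappa=\pm1$, both involve $s$, and at least one is among $s_4,s_5,s_6$. Modulo $2$, the coefficient of $w$ is $1$, $h$, or $1+h$. So it is invertible.
\item Otherwise $\kappa=\pm1$, and $\{z,z'\}$ is $\{w_1,w_2\}$ or is contained in $\{s_1,s_2,s_3\}$. Then $z-\kappa z'$ is congruent modulo $N$ to $c$, $u$, $v$, or $u-v$, so it is never zero.
\end{itemize}
Thus two of the eight elements share an orbit with probability at most $28|K|/|G|\le28/t$. Each element is uniform on $G$, so the probability that one of them lies in a forbidden orbit is at most $8(|F|+2)/t$. The sum of these two bounds is at most $1/25+44/t$, which is less than $1/16$ for large $t$.
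\end{proof}

\begin{proposition}\label{p:triples}
There are absolute constants $\varepsilon>0$ and $q_0>4$ with the following property. If $|G|\ge q_0$, and $X_0\subseteq X(G,N)$ satisfies $|X_0|\le\max(4,\varepsilon t)$ and $3\mid t-|X_0|$, then $X(G,N)\setminus X_0$ is tiled.
\end{proposition}
\begin{proof}
Take $\varepsilon$ and $t_0$ from Proposition~\ref{p:match} for $k=3$, $b=8$, $\gamma=1/200$. Increase $t_0$ so that $\varepsilon t_0\ge4$ and Lemma~\ref{l:hex} applies.

\emph{Case 1: $t\ge t_0$.} Lemma~\ref{l:hex} gives (S). For (R), take a uniformly random solution of $y_1+y_2+y_3=0$ in $G\setminus N$, and let $x_i$ be the orbit of $y_i$. Each $y_i$ is uniform on $G\setminus N$. Given $y_i=y$, the element $y_j$, $j\ne i$, is uniform outside $N\cup(y+N)$. So each orbit has conditional probability at most $(e-1)/((e-2)t)\le2/t$.

If $e\ge8$, the sum of absolute deviations in (R) is at most $2/(e-1)\le2/7$. If $e=4$, it is zero, since each orbit meets the three nontrivial cosets equally.

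Finally, $y_1,y_2,y_3$ lie in distinct cosets of $N$, so a relation $y_j=\kappa y_l$ with $j\ne l$ requires $\kappa\ne\pm1$. Given $y_i$, each such relation has at most one solution. The conditional probability of not obtaining an edge is therefore at most $3|K|/((e-2)|N|)\le6/t$. Proposition~\ref{p:match} applies.

\emph{Case 2: $t<t_0$.} Suppose that $G$ has a nonzero proper $H$-invariant subgroup. Its order and its index both exceed $\ell$. Hence $\ell<\sqrt{|G|}$ and $t\ge\sqrt{|G|}/4$, which is impossible for large $q_0$. Therefore $N=0$, $2G=0$, and $G$ is an irreducible $\FF_2[H]$-module. We can identify it with a field $\FF_q$ so that $H\le\FF_q^*$. The orbits are then the classes of order $t$. For large $q_0$, any three of them form an edge by Lemma~\ref{l:cyc}(i).
\end{proof}

\subsection{Partitions into $12$-blocks}

\begin{proposition}\label{p:twelve}
Let $q$ be a power of $2$ exceeding a suitable absolute constant. Let $H\le\FF_q^*$ have order $\ell>1$ and index $t\equiv3\pmod6$. Then the cosets of $H$ have a system of representatives that is a disjoint union of $12$-blocks and one further set, which is a line or a $9$-block.
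\end{proposition}
\begin{proof}
If $t$ is below any fixed bound, this follows from Lemma~\ref{l:cyc}(i). So assume that $t$ is large. Twelve distinct cosets form an edge if they have representatives forming a $12$-block. We verify the hypotheses of Proposition~\ref{p:match} with $k=12$, $b=132$, $\gamma=1/200$.

For (R), let $y_1,\dots,y_{12}$ be the images of the points of a fixed $12$-block of $\FF_2^4$ under a uniformly random injective linear map to $\FF_q$. Put $x_i=y_iH$. Given $y_i=y$, every other $y_j$ is uniform on $\FF_q^*\setminus\{y\}$. This gives the first two bounds. For $j\ne l$ and $g\in H\setminus\{1\}$, the conditional probability of $y_j=gy_l$ is at most $1/(q-4)$. This includes the case $y_j+y_l=y$, where the relation becomes $(1+g)y_l=y$. The third bound follows from $66\ell/(q-4)\le132/t$.

For (S), apply Lemma~\ref{l:hex} with $G=\FF_q$ and $N=0$. Let $S_0$ be the set of the eight cosets obtained. Let $M_1,M_2,M_3$ be the lines in the first row of \eqref{eq:hex}, and let $M_1',M_2',M_3'$ be those in the second row, in the order displayed. The first three represent $S_0\cup\{uH\}$, and the last three represent $S_0\cup\{vH\}$. Also $M_i\cap M_i'=\emptyset$.

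For $i=1,2,3$ in turn, choose independent uniform $a_i,b_i\in\FF_q$, and put
\[
\Lambda_i=\{a_i,b_i,a_i+b_i\},\qquad S_i=\Lambda_i\cup(\Lambda_i+M_i)\cup(\Lambda_i+M_i').
\]
Each of the $21$ expressions in $S_i$ is uniform on $\FF_q$. Any two of them are independent or differ by a nonzero constant. So, for each $g\in H$, one equals $g$ times the other with probability at most $1/q$. By a union bound, we can make the $21$ elements nonzero and place them in distinct cosets that lie outside $F$ and have not been used before: the failure probability is at most $21/200+O(1/t)$.

The sets $\Lambda_i$ and $M_i$ then span a space of dimension $4$. In it, both $M_i\cup(\Lambda_i+M_i)$ and $\Lambda_i\cup(\Lambda_i+M_i)$ are $12$-blocks. The same holds with $M_i'$ in place of $M_i$. Thus each of $S_i\cup M_i$ and $S_i\cup M_i'$ is a disjoint union of two $12$-blocks. Consequently $S_0$, together with the $63$ cosets represented by $S_1\cup S_2\cup S_3$, satisfies (S).

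By (R), some $12$-block has its elements in distinct cosets. Take a line in it if $t\equiv3\pmod{12}$, and a $9$-block in it if $t\equiv9\pmod{12}$. Apply Proposition~\ref{p:match} with $X_0$ the corresponding set of cosets.
\end{proof}

\section{Quasi-cyclic 1-perfect codes}\label{s:qc}

\begin{theorem}\label{th:add}
There is an absolute constant $d_0$ with the following property. Suppose that $m,n',n'',\Gamma,\Delta$ satisfy \eqref{eq:add} and that at least one of the following holds:
\begin{itemize}
\item[\rm(a)] $2m+n'+n''\ge d_0$;
\item[\rm(b)] $3\ell\mid2^\Delta-1$;
\item[\rm(c)] $\Delta$ is odd and $n''=2^\Delta-1$.
\end{itemize}
Then $D(m,n'+n'')$ has an additive quasi-cyclic $1$-perfect code of order $\ell$ if and only if $\ell\mid\gcd(m,n',n'')$.
\end{theorem}
\begin{proof}
Necessity is clear, and the case $\ell=1$ is in \cite{K16,SHK}. Let $\ell>1$ divide $m$, $n'$, and $n''$. By \eqref{eq:add}, $3\ell\mid2^{\Gamma+2\Delta}-1$ and $\ell\mid2^{\Gamma+\Delta}-1$. Hence $\ell$ divides $2^\Delta-1$ and $2^\Gamma-1$.

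Let $Q=\RR\times\FF$, where $\FF=\FF_{2^\Gamma}$ if $\Gamma>0$ and $\FF=\{0\}$ otherwise. Let $h$ multiply $\RR$ by an element of order $\ell$ of $\TT^*$ and, if $\Gamma>0$, multiply $\FF$ by an element of order $\ell$ of $\FF^*$. Put
\[
H=\langle h\rangle,\qquad W=\{x\in Q:2x=0\},\qquad P=2Q .
\]
The map $1-g$ is invertible for every $g\in H\setminus\{1\}$. Also $|P|=2^\Delta$ and $|W|=2^{\Gamma+\Delta}\ge\sqrt{|Q|}$. By Lemma~\ref{l:code}, it suffices to partition $Q\setminus\{0\}$ into $m$ sixtuples, $n'$ lines, and $n''$ triples that are permuted freely by $H$.

\emph{Case} (a). Here $|W|$ is as large as we wish. We first prove the following claim.
\begin{itemize}
\item[(*)] \emph{There are $n'/\ell$ lines in $W$ whose elements lie in distinct $H$-orbits and represent every orbit in $W\setminus P$.}
\end{itemize}

Suppose that $|P|<q_0$. Then $\ell$ and $n''$ are bounded. Apply Proposition~\ref{p:triples} to $X(W,0)$, with $X_0$ any set of $n''/\ell$ orbits in $P\setminus\{0\}$. Exactly $3n'/\ell$ orbits remain, and (*) follows.

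Suppose now that $|P|\ge q_0$. Let $a$ and $c$ be the numbers of orbits in $P\setminus\{0\}$ and in $W\setminus P$. Choose $j\in\{0,1,2\}$ with $3\mid c+j$. By \eqref{eq:add}, $a+c=(3n'+n'')/\ell$ and $n''/\ell\le a$. Therefore
\begin{equation}\label{eq:range}
c+j\le3n'/\ell\le c+a .
\end{equation}
If $\Gamma=0$, then $c=j=0$. If $\Gamma>0$, choose $j$ lines $\{p,y,y+p\}$, with $p\in P\setminus\{0\}$ and $y\in W\setminus P$, whose elements lie in distinct orbits. This is possible because $j\le a$ and $c\ge|P|>4$, and because $y+p=gy$ with $g\in H$ would force $y\in P$. Tile the other $c-2j$ orbits of $W\setminus P$ by applying Proposition~\ref{p:triples} to $X(W,P)$.

We now have $(c+j)/3$ lines. Proposition~\ref{p:triples} for $X(P,0)$, with $|X_0|\le4$, supplies $\lfloor(a-j)/3\rfloor$ further lines on unused orbits. By \eqref{eq:range}, we can take enough of them to make the total $n'/\ell$. This proves (*).

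Exactly $n''/\ell$ orbits of $W\setminus\{0\}$ remain, and they all lie in $P$. For each of them, choose $z\in Q$ with $2z$ in that orbit, and take the triple $\{z,2z,-z\}$. These elements $z$ represent a set $X_0$ of $n''/\ell$ distinct vertices of $X(Q,W)$. We have
\[
t=|X(Q,W)|=\frac{|W|(2^\Delta-1)}{2\ell}=\frac{3m+n''}{\ell},
\]
so $|X_0|/t\le2/|W|\le\varepsilon$ and $t-|X_0|=3m/\ell$. Proposition~\ref{p:triples} tiles $X(Q,W)\setminus X_0$. Each of the $m/\ell$ edges gives three elements with sum zero, and these with their negatives form a sixtuple. The images of all the chosen lines, triples, and sixtuples under $H$ form the required partition.

\emph{Cases} (b) \emph{and} (c). In both cases $3\ell\mid2^\Gamma-1$. In (b), this follows from $3\ell\mid2^{\Gamma+2\Delta}-1$. In (c), it holds because $3\nmid\ell$ and $\Gamma$ is even.

In a field of even order $q\equiv1\pmod{3\ell}$, colour each nonzero element by the index of its class of order $3$. Multiplication by an element of order $\ell$ preserves the colours. There is an element $\beta$ of colour $1$ such that $1+\beta$ has colour $2$. For $q\ge64$ this follows from Lemma~\ref{l:cyc}(ii), and for $q=4,16$ one of the two elements of order $3$ will do.

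If $\Gamma>0$, colour $(x,y)\in\RR\times\FF^*$ by the colour of $y$, and put $b=(\xi,\beta)$. Both $b$ and $1+b$ are units of the ring $Q$, and they increase colours by $1$ and by $2$. So the sets
\begin{equation}\label{eq:col}
\{\pm z,\pm bz,\pm(1+b)z\},\qquad z\text{ of colour }0,
\end{equation}
partition $\RR\times\FF^*$ into sixtuples and lines. The only elements of colour $0$ in such a set are $\pm z$, so $H$ permutes the sets freely.

It remains to partition $\RR\setminus\{0\}$ using exactly $n''$ triples. The numbers of lines and sixtuples are then forced by \eqref{eq:add}. In case (c), use Theorem~\ref{th:part}. In case (b), give each unit $z\in\RR$, and also the element $2z$, the colour of the residue of $z$. Let $b=\hat\beta$, with $\beta\in\FF_{2^\Delta}$ chosen as above. Then \eqref{eq:col} partitions $\RR\setminus\{0\}$ into sixtuples and $(2^\Delta-1)/3$ lines. The sixtuple of $z$ and the line of $2z$ can be replaced by the three triples generated by $z$, $bz$, and $(1+b)z$. We make this replacement along $n''/(3\ell)$ orbits of lines. This number is an integer because $n''=2^{\Gamma+\Delta}-1-3n'$.
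\end{proof}

In the graphs \eqref{eq:fam}, $\gcd(m,n)$ equals $2^\Delta-1$ for odd $\Delta$ and $(2^\Delta-1)/3$ for even $\Delta$. So (b) and (c) settle all orders in these graphs for every $\Delta\ge2$.

Most Doob graphs with $1$-perfect codes do not satisfy \eqref{eq:add}. The next theorem includes them.

\begin{theorem}\label{th:gen}
There is an absolute constant $d_1$ with the following property. If $2m+n\ge d_1$, then $D(m,n)$ has a quasi-cyclic $1$-perfect code of order $\ell$ if and only if $6m+3n+1$ is a power of $4$ and $\ell\mid\gcd(m,n)$.
\end{theorem}
\begin{proof}
Necessity is clear, and the case $\ell=1$ is in \cite{K20}. Let $\ell>1$, and write $q=6m+3n+1$, $m=\mu\ell$, $n=\nu\ell$. Since $q$ is even, $\nu$ is odd. The subgroup $H\le\FF_q^*$ of order $\ell$ has index $t=6\mu+3\nu\equiv3\pmod6$. Take the system of representatives from Proposition~\ref{p:twelve}.

Keep $\lfloor\mu/2\rfloor$ of its $\lfloor t/12\rfloor$ blocks of size $12$. If $\mu$ is odd, at least nine points remain. One of the remaining blocks is then a $9$-block, or splits into a $9$-block and a line, and we keep that $9$-block. Split everything else into lines.

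By Lemma~\ref{l:blocks}, the resulting sets give labellings of copies of $D(2,0)$, $D(1,1)$, and $K_4$. The product of these graphs has $\mu$ Shrikhande factors and degree $t$, so it is $D(\mu,\nu)$. Apply Lemma~\ref{l:code} with $Q=\FF_q$ and with $h$ a generator of $H$.
\end{proof}

\section{Cyclic 1-perfect codes}\label{s:cyc}

We begin with a fixed-point argument familiar from Hamming graphs.

\begin{lemma}\label{l:fix}
Suppose that a coordinate permutation preserves a $1$-perfect code and fixes exactly $m_0$ Shrikhande coordinates and $n_0$ other coordinates. Then $6m_0+3n_0+1$ is a power of $4$.
\end{lemma}
\begin{proof}
The vertices that are zero in all moved coordinates induce the graph $\Sh^{m_0}\times K_4^{n_0}$. Each of them is fixed, and hence so is the unique codeword within distance $1$ of it. A vertex that is nonzero in exactly one moved coordinate is not fixed. So this codeword lies in the same subgraph. The subgraph thus has a $1$-perfect code, and $6m_0+3n_0+1$ is a power of $2$ congruent to $1$ modulo $3$.
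\end{proof}

For additive codes, the shift must respect the types of the coordinates. An additive cyclic code therefore lies in $D(m,n+0)$ or $D(m,0+n)$.

\begin{theorem}\label{th:cyc}
Let $m\ge1$, and let $6m+3n+1$ be a power of $4$.
\begin{itemize}
\item[\rm(i)] If $D(m,n)$ has a cyclic $1$-perfect code, then $n\mid m$, and either $m=n$ or $3n+1$ is a power of $4$.
\item[\rm(ii)] If $m=n$, that is, if $m=n=(64^s-1)/9$ for some $s\ge1$, then $D(m,n)$ has a cyclic $1$-perfect code.
\item[\rm(iii)] For $\Delta\ge2$, the graph \eqref{eq:fam} has a cyclic $1$-perfect code if and only if $\Delta=3$.
\item[\rm(iv)] An additive cyclic $1$-perfect code exists if and only if $(m,n)$ is $(2,1)$ or $(7,7)$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $\sigma$ denote the shift. Note that $n$ is odd.

(i) If $n\nmid m$, then $\sigma^m$ fixes exactly the Shrikhande coordinates. This contradicts Lemma~\ref{l:fix}, since $6m+1$ is odd and greater than $1$. If $m>n$, then $\sigma^n$ fixes exactly the other $n$ coordinates, so $3n+1$ is a power of $4$.

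(ii) For $s=1$, use Theorem~\ref{th:add}(c) with $\Gamma=0$, $\Delta=3$, $\ell=7$. Such a code was first found in \cite{K16}.

Let $q=64^s\ge4096$, and consider the classes of order $9$ in $\FF_q$. By Lemma~\ref{l:cyc}(ii), some two-dimensional $\FF_2$-subspace $\Lambda$ has its nonzero elements in $C_0,C_3,C_6$, respectively. By the same lemma, there are $a\in C_0$ and $b\in C_1$ with $a+b\in C_2$. The set
\[
B=\big(\Lambda a\cup\Lambda b\cup\Lambda(a+b)\big)\setminus\{0\}
\]
contains exactly one element of each class. In particular, $\Lambda a\cap\Lambda b=0$. An additive identification of $\Lambda$ with $\FF_4$ identifies $\Lambda a\oplus\Lambda b$ with $\FF_4^2$. It takes the three subspaces above to the $\FF_4$-spans of $(1,0)$, $(0,1)$, and $(1,1)$. So $B$ is a $9$-block. Lemmas~\ref{l:code} and~\ref{l:blocks}, with $h$ a generator of $C_0$, give a shift-invariant $1$-perfect code in $D(1,1)^n=D(n,n)$.

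(iii) Here $3n+1=3\cdot2^\Delta-2\equiv2\pmod4$, and $m=n$ exactly when $\Delta=3$. Apply (i) and (ii).

(iv) If $n'=0$, then \eqref{eq:add} forces $\Gamma=0$. The graph is then \eqref{eq:fam}, and (iii) leaves only $D(7,7)$.

Let $n''=0$. Then $6m=2^{\Gamma+\Delta}(2^\Delta-1)$, so $\Delta$ is even. The shift induces an automorphism of the quotient $Q\cong\ZZ_4^\Delta\times\ZZ_2^\Gamma$. Its order is at least $m$, since distinct words of weight $1$ have distinct images in $Q$. On $Q/2Q\cong\FF_2^{\Gamma+\Delta}$, its order is less than $2^{\Gamma+\Delta}$. An automorphism that is trivial on $Q/2Q$ has the form $1+\psi$ with $2\psi=\psi^2=0$, so its square is the identity. Hence $m<2^{\Gamma+\Delta+1}$, that is, $2^\Delta-1<12$. Thus $\Delta=2$ and $m=2^{\Gamma+1}$. The odd number $n$ divides $m$, so $n=1$, $\Gamma=0$, and $m=2$.

Conversely, the code in $D(7,7)$ from (ii) is additive. In the notation of Lemma~\ref{l:blocks}, the equation $x+(1+2\omega)y+z=0$, with $x,y\in E$ and $z\in2E$, defines an additive $1$-perfect code in $D(2,1)$. Multiplying the equation by $1+2\omega$ interchanges $x$ and $y$, so this code is cyclic.
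\end{proof}

\begin{remark}
Part (iii) corrects a statement in the conclusion of \cite{SLKO} that the code in $D(155,31)$ is cyclic. The Frobenius map and multiplication by $\xi$ do generate a group of order $155$. However, they do not commute, and this group has no element of order $155$.
\end{remark}

\section{Concluding remarks}\label{s:end}

We have shown that the counting conditions describe the orders of quasi-cyclic $1$-perfect codes, additive or unrestricted, in all sufficiently large Doob graphs. The constants $d_0$ and $d_1$ have not been computed, and we have not proved that the size assumptions can be dropped. We know of no exception. Theorems~\ref{th:part} and~\ref{th:cyc}, and cases (b) and (c) of Theorem~\ref{th:add}, do not depend on these constants.

For unrestricted cyclic codes, Theorem~\ref{th:cyc} leaves one family undecided: $n=(4^k-1)/3$ and $m=(4^r-4^k)/6$, where $k$ is a proper divisor of $r$ and $(k,r)\ne(1,2)$. Its smallest member is $D(10,1)$.

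\begin{thebibliography}{99}

\bibitem{KM} J.~H. Koolen and A.~Munemasa, ``Tight $2$-designs and perfect $1$-codes in Doob graphs,'' \emph{J. Statist. Plann. Inference}, vol.~86, pp.~505--513, 2000.

\bibitem{K20} D.~S. Krotov, ``The existence of perfect codes in Doob graphs,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~3, pp.~1423--1427, 2020.

\bibitem{K16} D.~S. Krotov, ``Perfect codes in Doob graphs,'' \emph{Des. Codes Cryptogr.}, vol.~80, no.~1, pp.~91--102, 2016.

\bibitem{SHK} M.~Shi, D.~Huang, and D.~S. Krotov, ``Additive perfect codes in Doob graphs,'' \emph{Des. Codes Cryptogr.}, vol.~87, no.~8, pp.~1857--1869, 2019.

\bibitem{SLKO} M.~Shi, X.~Li, D.~S. Krotov, and F.~\"Ozbudak, ``Quasi-cyclic perfect codes in Doob graphs and special partitions of Galois rings,'' \emph{IEEE Trans. Inf. Theory}, vol.~69, no.~9, 2023; arXiv:2305.02735.

\bibitem{LY} Y.~Li and P.~Yuan, ``Cyclically covering subspaces and additive perfect codes,'' arXiv:2611.13044, 2026.

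\bibitem{Wilson} R.~M. Wilson, ``Cyclotomy and difference families in elementary abelian groups,'' \emph{J. Number Theory}, vol.~4, pp.~17--47, 1972.

\bibitem{RRS} V.~R\"odl, A.~Ruci\'nski, and E.~Szemer\'edi, ``Perfect matchings in large uniform hypergraphs with large minimum collective degree,'' \emph{J. Combin. Theory Ser. A}, vol.~116, pp.~613--636, 2009.

\bibitem{Mont} R.~Montgomery, ``Spanning trees in random graphs,'' \emph{Adv. Math.}, vol.~356, 106793, 2019.

\bibitem{NP} R.~Nenadov and Y.~Pehova, ``On a Ramsey--Tur\'an variant of the Hajnal--Szemer\'edi theorem,'' \emph{SIAM J. Discrete Math.}, vol.~34, 2020; arXiv:1806.03530.

\bibitem{MP} A.~M\"uyesser and A.~Pokrovskiy, ``A random Hall--Paige conjecture,'' arXiv:2204.09666.

\bibitem{Wan} Z.-X. Wan, \emph{Quaternary Codes}. Singapore: World Scientific, 1997.

\bibitem{LN} R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed. Cambridge: Cambridge Univ. Press, 1997.

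\bibitem{Kahn} J.~Kahn, ``A linear programming perspective on the Frankl--R\"odl--Pippenger theorem,'' \emph{Random Structures Algorithms}, vol.~8, pp.~149--157, 1996.

\end{thebibliography}

\end{document}
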